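\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\aj}{\mathrm{aj}}

\begin{document}

\title{Picard Motives and Divided Powers in \'Etale Chow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

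\begin{abstract}
We answer two questions of Kahn on \'etale Chow groups over a separably closed field, with the characteristic exponent $p$ inverted. First, the Picard motive of an effective \'etale Chow motive is a direct summand of it. Second, for an abelian variety the map from Chow groups to \'etale Chow groups carries the Pontryagin divided powers of Moonen and Polishchuk to the \'etale ones, which are taken modulo $2$-torsion and normalized by their symmetry under $[-1]$. The first statement comes from a short lifting argument. The second depends on a vanishing theorem for integral Abel--Jacobi classes, which we deduce from Deligne's symmetric K\"unneth formula. The $p$-primary part is not treated. As applications, we lift rational Chow--K\"unneth decompositions to \'etale ones, and we find the exact obstruction to lifting the Picard projector over a finite field.
\end{abstract}

\maketitle

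\section{Introduction}

\begin{pg}
Let $k$ be a field of characteristic exponent $p$, and put $\Z' = \Z[1/p]$. The \emph{\'etale Chow groups} of a smooth projective $k$-scheme $X$ are the hypercohomology groups
\[
\CH^i_\et(X) := H^{2i}_\et(X,\Z'(i))
\]
of the motivic complexes. There is a natural map $c: \CH^i(X) \to \CH^i_\et(X)$, which is an isomorphism after tensoring with $\Q$. Using these groups as correspondences, one obtains a category $\mathscr{M}_\et(k)$ of effective \'etale Chow motives. Every construction on rational cycles thus raises the question of whether its denominators disappear in the \'etale theory. For the rest of the introduction $k$ is separably closed, unless we say otherwise.
\end{pg}

\begin{pg}
Rosenschon and Srinivas \cite{RS} showed that the integral Hodge and Tate conjectures for \'etale cycles are equivalent to the usual rational ones. Chow--K\"unneth decompositions of \'etale motives were studied by Rosas-Soto \cite{Ros}. Kahn \cite{Kahn} lifted the Deninger--Murre projectors \cite{DM} of an abelian variety $B$ to \'etale correspondences, which gives in particular a motive $h^1(B) \in \mathscr{M}_\et(k)$. He also attached to each $M \in \mathscr{M}_\et(k)$ a Picard motive, that is, an abelian variety $B$ with a morphism $h^1(B) \to M$ accounting for the cohomology of $M$ in degree one. For $M = h(X)$ it is induced by the Albanese map. Rationally it is the summand found by Murre \cite{Mur}.
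\end{pg}

\begin{question}[{\cite[Question B.5]{Kahn}}]\label{q1}
Does the morphism $h^1(B) \to M$ split in $\mathscr{M}_\et(k)$?
\end{question}

With ordinary integral correspondences, a splitting for $M = h(X)$ would produce a universal zero-cycle on $X$, and these need not exist (see for instance \cite{Ale}). We prove that the \'etale theory has no such obstruction.

\begin{thm}\label{main1}
Let $M \in \mathscr{M}_\et(k)$, let $B$ be an abelian variety, and let $f: h^1(B) \to M$ induce an isomorphism on $H^1(-,\Z_\ell)$ for every $\ell \neq p$. Then $f$ has a left inverse.
\end{thm}

\begin{pg}
Now let $A$ be an abelian variety of dimension $g$. Give $\CH_*(A)$ and
\[
R := \bigoplus_i \CH^{g-i}_\et(A)
\]
the Pontryagin product, and let $I \subset R$ be the ideal of classes of dimension $i > 0$. Moonen and Polishchuk \cite{MP} used the symmetric powers of $A$ to define divided powers $\gamma_n$ on $\CH_{>0}(A)$. By an unrelated method, starting from his projectors, Kahn defined divided powers on $R$ up to $2$-torsion \cite[Cor.~1.4]{Kahn}.
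\end{pg}

\begin{question}[{\cite[Question B.3]{Kahn}}]\label{q2}
Does $c$ commute with divided powers?
\end{question}

The two sides agree after multiplication by $n!$, but this settles nothing, since $R$ has a great deal of divisible torsion. We will not need the construction of the \'etale divided powers, only the following symmetry. Write $\sigma = [-1]_*$.

\begin{defn}\label{even}
Let $\overline{R}$ be either $R/R[2^\infty]$ or $R/R[2]$. A system of divided powers on the image of $I$ in $\overline{R}$ is \emph{even} if it preserves the image of $I^\sigma = \{x \in I : \sigma x = x\}$.
\end{defn}

On $R/R[2^\infty]$, every system which commutes with $\sigma$ is even (Lemma \ref{decomp}).

\begin{thm}\label{main2} \mbox{}
\begin{enumerate}
\item Let $w \in \CH_{>0}(A)$ be homologically trivial. Then $c(w) = n!\,y$ for some $y \in R$, and for any such $y$ we have $c(\gamma_n(w)) = (n!)^{n-1}y^n$ in $R$.
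\item There is at most one even system of divided powers $\overline{\gamma}_n$ on $\overline{R}$. It satisfies
\[
c(\gamma_n(z)) = \overline{\gamma}_n(c(z)) \quad \text{in } \overline{R}
\]
for all $z \in \CH_{>0}(A)$ and all $n$.
\end{enumerate}
\end{thm}

\begin{rem}
As in \cite{Kahn}, we invert $p$ throughout, and our arguments give no information at that prime. Part (1) of Theorem \ref{main2} holds without discarding any $2$-torsion. In part (2), for the finer quotient $R/R[2]$, evenness is a normalization at the prime $2$. For a system which only commutes with $\sigma$, we obtain the conclusion modulo $R[2^\infty]$.
\end{rem}

\subsection{Description of the proofs}
For Theorem \ref{main1} we start from Murre's rational retraction, which is obtained by restricting to a curve. It has denominators as a cycle, but its action on cohomology is integral. This is enough to lift it to an \'etale correspondence, and the lift is a left inverse up to an error of square zero.

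For Theorem \ref{main2}, the difference between the two sides in (1) is a torsion class. Torsion classes are detected by their Abel--Jacobi invariants over a finitely generated field, so we must compute this invariant for $\gamma_n(w)$ without multiplying by $n!$. Suppose $w$ has dimension $i$. Being homologically trivial, it factors through the part of $R\Gamma(A)$ in degrees $\geq 2i+1$. Hence $\gamma_n(w)$ factors through the derived $n$th divided power of that part, whose cohomology in degree $2ni+1$ is killed by $n!$. The cohomology of $A$ is torsion-free, so the invariant vanishes. Part (2) follows by applying part (1) to $\sigma z - z$.

\subsection{Other results}
Section 2 collects the properties of \'etale Chow groups that we use, and Section 3 treats Abel--Jacobi classes. Section 4 contains the vanishing theorem just described. Theorem \ref{main2} is proved in Section 5 and Theorem \ref{main1} in Section 6.

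In Section 7 we apply the lifting argument to projectors. One consequence is the following.

\begin{cor}[Corollary \ref{surfaces} in text]
Every smooth projective surface over a separably closed field has a Chow--K\"unneth decomposition in $\mathscr{M}_\et(k)$, even if its cohomology has torsion.
\end{cor}

The hypothesis on the field cannot be dropped (Example \ref{genusone}). Over a finite field there is exactly one obstruction.

\begin{prop}[Proposition \ref{finite} in text]
Let $X$ be smooth and projective over a finite field $k$. Murre's Picard projector lifts to an \'etale projector onto $H^1$ if and only if, for each $\ell \neq p$, the $\ell$-primary torsion of $\Pic^0(X_{\overline{k}})$ has a Galois-stable complement in that of $\Pic(X_{\overline{k}})$.
\end{prop}

\section{Preliminaries on \'Etale Chow Groups}

\begin{pg}\label{facts}
Throughout, $\ell$ is a prime different from $p$. We use the following standard facts; see \cite{Ayo}, \cite{CD}, \cite{GL} and \cite{RS}. For $N$ prime to $p$ there is an isomorphism $\Z'(i)/N \cong \mu_N^{\otimes i}$ in the \'etale topology. This gives exact sequences
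\begin{gather}
H^{2i-1}(X,\mu_N^{\otimes i}) \to \CH^i_\et(X) \xrightarrow{N} \CH^i_\et(X) \to H^{2i}(X,\mu_N^{\otimes i}), \label{modN} \\
H^{2i-1}(X,\Q/\Z'(i)) \to \CH^i_\et(X) \to \CH^i(X)_\Q \to H^{2i}(X,\Q/\Z'(i)), \label{modQ}
\end{gather}
and cycle maps $cl_\ell: \CH^i_\et(X) \to H^{2i}(X,\Z_\ell(i))$. The groups $\CH^*_\et$ have products, pullbacks and proper pushforwards, compatible with all of these maps and with $c$. They commute with filtered unions of ground fields, and $\CH^1_\et(X) = \Pic(X)[1/p]$.

For $X$ of pure dimension $d$ we have $\Hom(h(X),h(Y)) = \CH^d_\et(X \times Y)$; in general one works component by component. The objects of $\mathscr{M}_\et(k)$ are the pairs $(X,e)$ with $e$ an idempotent endomorphism of $h(X)$.
\end{pg}

The next lemma is a form of the argument of \cite{RS}.

\begin{lem}\label{lift}
Let $X$ be smooth and projective over a field $k$ which is separably closed or finite. Let $z \in \CH^i(X)_\Q$, and for each $\ell$ let $u_\ell \in H^{2i}(X,\Z_\ell(i))$ have the same image as $z$ in $H^{2i}(X,\Q_\ell(i))$.
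\begin{enumerate}
\item There exists $x \in \CH^i_\et(X)$ with $x_\Q = z$ and $cl_\ell(x) = u_\ell$ for all $\ell$.
\item Let $\mathscr{N}$ be the group of torsion classes killed by every $cl_\ell$. Then $\mathscr{N}$ is divisible if $k$ is separably closed, and finite if $k$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $z$ in each $H^{2i}(X,\Q_\ell/\Z_\ell(i))$ is zero, so $z$ has a lift $x'$ by (\ref{modQ}). The classes $u_\ell - cl_\ell(x')$ are torsion. The composition
\[
H^{2i-1}(X,\Q_\ell/\Z_\ell(i)) \to \CH^i_\et(X) \to H^{2i}(X,\Z_\ell(i))
\]
is the Bockstein map. Its image is the torsion subgroup, and its kernel is the divisible group $H^{2i-1}(X,\Z_\ell(i)) \otimes \Q_\ell/\Z_\ell$.

The torsion subgroup of $H^{2i}(X,\Z_\ell(i))$ vanishes for almost all $\ell$. For $k$ separably closed this is Gabber's theorem \cite{Gab}. For $k$ finite it holds because $H^{2i-1}(X,\Q/\Z'(i))$ is finite \cite[Th\'eor\`eme 2]{CTSS}. We may therefore correct $x'$ by a torsion class to obtain (1). The description of the kernel and the finiteness just quoted give (2).
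\end{proof}

\begin{pg}\label{squarezero}
Suppose $k$ is separably closed. A bilinear map on a divisible torsion group is zero. Hence in the ring of self-correspondences $\CH^d_\et(X \times X)$ the ideal $\mathscr{N}$ has square zero.

The K\"unneth formula and Poincar\'e duality give an identification
\begin{equation}\label{kunneth}
H^{2d}(X \times Y,\Z_\ell(d)) = \Hom_{D(\Z_\ell)}(R\Gamma(X,\Z_\ell),R\Gamma(Y,\Z_\ell)),
\end{equation}
compatible with composition. Since $\Z_\ell$ is a principal ideal domain, $R\Gamma(X,\Z_\ell)$ is isomorphic to $\bigoplus_j H^j(X,\Z_\ell)[-j]$. So every graded homomorphism $H^*(X,\Z_\ell) \to H^*(Y,\Z_\ell)$ is induced by a class in (\ref{kunneth}).
\end{pg}

\section{Abel--Jacobi Classes with Finite Coefficients}

\begin{pg}\label{ajdef}
In this section and the next, $k_0$ is a finitely generated field with absolute Galois group $G$, and $\Lambda = \Z/\ell^m$. We write $D(G,\Lambda)$ for the derived category of \'etale sheaves of $\Lambda$-modules on $\mathrm{Spec}\,k_0$. For a $k_0$-scheme $X$, we write $\overline{X}$ for its base change to an algebraic closure, and regard $R\Gamma_c(\overline{X},\Lambda)$ as an object of this category.

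Let $C \in D^b(G,\Lambda)$. The kernel of $H^j(G,C) \to H^j(C)$ is $H^j(G,\tau_{\leq j-1}C)$. The projection $\tau_{\leq j-1}C \to H^{j-1}(C)[1-j]$ therefore defines a homomorphism
\[
\aj: \mathrm{Ker}\big(H^j(G,C) \to H^j(C)\big) \longrightarrow H^1(G,H^{j-1}(C)),
\]
which is natural in $C$.
\end{pg}

\begin{pg}
Let $A$ be an abelian variety of dimension $g$ over $k_0$. Fix a codimension $r$ and put
\[
V = H^{2r-1}(\overline{A},\Z_\ell(r)).
\]
The cohomology of $\overline{A}$ is torsion-free, so $V$ is free and $H^{2r-1}(\overline{A},\Lambda(r)) = V/\ell^m$. Call $x \in \CH^r_\et(A)$ \emph{homologically trivial} if its $\ell$-adic classes on $\overline{A}$ vanish. Applying \ref{ajdef} to the class of $x$ modulo $\ell^m$, we obtain elements
\[
\aj_m(x) \in H^1(G,V/\ell^m),
\]
compatible as $m$ varies.
\end{pg}

\begin{lem}\label{product}
If $x$ and $y$ are homologically trivial, then $\aj_m(x * y) = 0$.
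\end{lem}

\begin{proof}
Put $K = R\Gamma(\overline{A},\Lambda)$ and omit Tate twists. If $x$ and $y$ have cohomological degrees $a$ and $b$, their exterior product comes from $H^{a+b}(G,C)$, where $C = \tau_{\leq a-1}K \otimes^L \tau_{\leq b-1}K$. Pushforward along the addition map is induced by a morphism $K \otimes^L K \to K[-2g]$. The complex $C$ has no cohomology in degrees $\geq a+b-1$, so the lemma follows from the naturality of $\aj$.
\end{proof}

The following is the usual weight argument for torsion cycles, as in \cite{CTSS}.

\begin{lem}\label{detect}
Let $t \in \CH^r_\et(A)$ be a torsion class. If $\aj_m(t) = 0$ for all $\ell$ and $m$, then $t$ vanishes on $\overline{A}$.
\end{lem}

\begin{proof}
Note that $t$ is homologically trivial, since the cohomology of $\overline{A}$ is torsion-free. Torsion of order prime to $\ell$ has zero class modulo $\ell^m$, so we may assume $\ell^a t = 0$. By (\ref{modN}), $t$ is the image of some $\eta \in H^{2r-1}(A,\Z/\ell^a(r))$. It suffices to show that the restriction $\overline{\eta} \in (V/\ell^a)^G$ is zero.

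The class of $t$ modulo $\ell^m$ is the Bockstein of $\eta$ for the sequence
\[
0 \to \Z/\ell^m \to \Z/\ell^{m+a} \to \Z/\ell^a \to 0.
\]
On $\overline{A}$ these Bocksteins vanish. Hence the corresponding triangle of complexes $R\Gamma(\overline{A},-)$ remains exact after applying $\tau_{\leq 2r-1}$. Projecting to the top cohomology, we see that $\aj_m(t)$ is, up to sign, the boundary of $\overline{\eta}$ for the sequence
\[
0 \to V/\ell^m \to V/\ell^{m+a} \to V/\ell^a \to 0.
\]
Thus $\overline{\eta}$, viewed in $(V \otimes \Q_\ell/\Z_\ell)^G$, is divisible by $\ell^m$ in that group for every $m$.

Now $V$ is pure of weight $-1$, so $V^G = 0$. The group $(V \otimes \Q_\ell/\Z_\ell)^G$ has Tate module $V^G$ and is therefore finite. It follows that $\overline{\eta} = 0$.
\end{proof}

\begin{pg}\label{dual}
We will also use the dual description of these classes. Put $e = g - r$. Poincar\'e duality gives
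\[
H^{2r}(A,\Lambda(r)) = \Hom_{D(G,\Lambda)}\big(R\Gamma(\overline{A},\Lambda),\Lambda(-e)[-2e]\big).
\]
If $Y$ is a separated $k_0$-scheme of finite type and dimension $\leq e$, a morphism $R\Gamma_c(\overline{Y},\Lambda) \to \Lambda(-e)[-2e]$ is determined by its effect on $H^{2e}$. Through the trace maps, it is the same thing as a $G$-invariant $e$-cycle on $\overline{Y}$ with coefficients in $\Lambda$. For $Y \subset A$, composing with restriction gives the class of that cycle \cite[Cycle]{SGA4h}.

The ring $\Lambda$ is self-injective, so the dual $(-)^\vee = \Hom(-,\Lambda)$ is exact. Let $C \in D^b(G,\Lambda)$ have finite cohomology, and let $u: C \to \Lambda(-e)[-2e]$ satisfy $H^{2e}(u) = 0$. Applying \ref{ajdef} to the dual of $C$ gives
\[
\aj(u) \in H^1\big(G,H^{2e+1}(C)^\vee(-e)\big).
\]
This is natural in $C$, and for $C = R\Gamma(\overline{A},\Lambda)$ it is the class $\aj_m$ above.
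\end{pg}

\section{Cycle Classes on Symmetric Powers}

\begin{pg}\label{mp}
We first recall the construction of \cite{MP}. Let $z = \sum a_jZ_j$ be a cycle on a quasi-projective scheme $X$, where the $Z_j$ are distinct, geometrically integral and of positive dimension. Let $q: X^n \to \Sym^nX$ be the quotient map. It is \'etale at the generic point of $\prod Z_j^{n_j}$, where $\sum n_j = n$, and it maps this subvariety to its image with degree $\prod n_j!$. Hence
\[
q_*(z^{\times n}) = n!\,z^{[n]}
\]
for a unique integral cycle $z^{[n]}$. If $X = A$ is an abelian variety and $s: \Sym^nA \to A$ is the sum map, one sets $\gamma_n(z) = s_*z^{[n]}$. By \cite{MP}, these operations respect rational equivalence and define divided powers on $\CH_{>0}(A)$. They commute with $\sigma$ and with extension of the ground field.
\end{pg}

\begin{pg}
Let $\mathscr{D} \subset D^b(G,\Lambda)$ be the full subcategory of objects represented by a bounded complex of flat sheaves in degrees $\geq 0$. It contains $R\Gamma_c(\overline{X},\Lambda)$ for every quasi-projective $X$. It also contains every bounded complex whose cohomology is free and lies in degrees $\geq 0$.

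Following Dold and Puppe \cite{DP}, Deligne derives the $n$th divided power to a non-additive functor $L\Gamma^n: \mathscr{D} \to \mathscr{D}$ \cite[XVII, 5.5]{SGA4}. It commutes with forgetting the action of $G$. For $n \geq 1$ it sends the zero object to zero, and hence zero morphisms to zero. The usual maps between divided powers and tensor powers give natural transformations
\begin{equation}\label{norm}
L\Gamma^nC \xrightarrow{\ \iota\ } C^{\otimes^L n} \longrightarrow L\Gamma^nC
\end{equation}
whose composition is multiplication by $n!$.
\end{pg}

\begin{thm}[{Deligne \cite[XVII, 5.5.21]{SGA4}}]\label{deligne}
For $X$ quasi-projective over $k_0$ there is an isomorphism
\[
L\Gamma^n R\Gamma_c(\overline{X},\Lambda) \cong R\Gamma_c(\Sym^n\overline{X},\Lambda)
\]
in $D(G,\Lambda)$. It is compatible with restriction to closed subschemes, and it identifies $\iota$ with $q^*$.
\end{thm}

\begin{pg}\label{theta}
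Fix $i \geq 1$ and $n \geq 2$. Put $e = ni$, let $\nu$ be the $\ell$-adic valuation of $n!$, and assume $m > \nu$. Set
\[
P = \Lambda(-i)[-2i] = R\Gamma_c(\overline{\mathbb{A}}^i,\Lambda).
\]
By Theorem \ref{deligne}, the trace map of the irreducible variety $\Sym^n\mathbb{A}^i$ is a morphism
\[
\theta: L\Gamma^nP \longrightarrow \Lambda(-e)[-2e] = P^{\otimes n}.
\]
Since $i \geq 1$, the quotient map $q$ has degree $n!$. Therefore $\iota = n!\,\theta$.
\end{pg}

\begin{lem}\label{classofgamma}
Let $w$ be an $i$-cycle on $A$ with geometrically integral components. Put $K = R\Gamma(\overline{A},\Lambda)$, and let $u_w: K \to P$ be the class of $w$. Then the composition
\[
u: K \xrightarrow{\ s^*\ } L\Gamma^nK \xrightarrow{L\Gamma^n(u_w)} L\Gamma^nP \xrightarrow{\ \theta\ } \Lambda(-e)[-2e]
\]
reduces modulo $\ell^{m-\nu}$ to the class of $\gamma_n(w)$.
\end{lem}

\begin{proof}
Let $W$ be the support of $w$, so that $u_w$ factors through a morphism $u'_w: R\Gamma(\overline{W},\Lambda) \to P$. By Theorem \ref{deligne} and \ref{dual}, the morphism $\theta \circ L\Gamma^n(u'_w)$ is an $e$-cycle $\zeta$ on $\Sym^n\overline{W}$ with coefficients in $\Lambda$. By construction, $u$ is the class of $s_*\zeta$. The naturality of $\iota$ gives
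\[
n!\,\theta \circ L\Gamma^n(u'_w) = \iota \circ L\Gamma^n(u'_w) = (u'_w)^{\otimes n} \circ q^*.
\]
In terms of cycles this reads $n!\,\zeta = q_*(w^{\times n}) = n!\,w^{[n]}$. The cycles form a free $\Lambda$-module, so $\zeta \equiv w^{[n]}$ modulo $\ell^{m-\nu}$.
\end{proof}

We come to the main result of this section.

\begin{prop}\label{vanishing}
In the situation of Lemma \ref{classofgamma}, suppose that $w$ is homologically trivial. Then $\gamma_n(w)$ is homologically trivial, and $\aj_j(\gamma_n(w)) = 0$ for every $j \geq 1$.
\end{prop}

\begin{proof}
The first assertion holds because $n!\,\gamma_n(w) = w^{*n}$ and the cohomology of $\overline{A}$ is torsion-free. For the second, take $m = j + \nu$ and put $T = \tau_{\geq 2i+1}K$. The cohomology of $T$ is free, so $T$ lies in $\mathscr{D}$.

The restriction of $u_w$ to $\tau_{\leq 2i}K$ is determined by $H^{2i}(u_w)$, which is zero. Hence $u_w$ factors through a morphism $v: T \to P$. The morphism $u$ of Lemma \ref{classofgamma} then factors as
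\[
K \xrightarrow{\ b\ } L\Gamma^nT \xrightarrow{\ v'\ } \Lambda(-e)[-2e], \qquad v' = \theta \circ L\Gamma^n(v).
\]
If we forget the action of $G$, then $T$ is a sum of free modules placed in degrees $> 2i$, so $v$ becomes zero. The same is then true of $v'$. Thus $\aj(v')$ is defined, and $\aj(u)$ is its image under the map on $H^1(G,-)$ induced by
\[
b^\vee: H^{2e+1}(L\Gamma^nT)^\vee(-e) \longrightarrow H^{2e+1}(K)^\vee(-e) = V/\ell^m.
\]

The complex $T^{\otimes^L n}$ lies in degrees $\geq n(2i+1) = 2e+n$, and $2e+n > 2e+1$. By (\ref{norm}), the group $H^{2e+1}(L\Gamma^nT)$ is killed by $n!$. Since $V$ is free, the image of $b^\vee$ lies in $\ell^{m-\nu}V/\ell^mV$. So $\aj(u)$ vanishes modulo $\ell^{m-\nu} = \ell^j$. By Lemma \ref{classofgamma}, this reduction is $\aj_j(\gamma_n(w))$.
\end{proof}

\section{Comparison of Divided Powers}

\begin{pg}
Let $A$ be an abelian variety over a separably closed field $k$, and let $R$, $I$ and $\sigma$ be as in the introduction. Since $p$ is inverted, pushforward shows that $R$ injects into the corresponding ring over $\overline{k}$. In proving identities we may therefore assume that $k$ is algebraically closed. Let $D \subset R$ be the graded ideal of homologically trivial classes.
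\end{pg}

\begin{lem}\label{decomp} \mbox{}
\begin{enumerate}
\item The groups $D$ and $R_{\mathrm{tors}}$ are divisible, and $R_{\mathrm{tors}} \subset D$.
\item The involution $\sigma$ acts by $-1$ on $R_{\mathrm{tors}}$ and by $1$ on $R/D$.
\item We have $I = I^\sigma + (I \cap D)$.
\item An element of $I$ which is fixed by $\sigma$ modulo $R[2^\infty]$ lies in $I^\sigma + R[2^\infty]$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{modN}), any $d \in D$ can be written as $\ell y$. The cohomology of $A$ is torsion-free, so $y \in D$; for the same reason $R_{\mathrm{tors}} \subset D$. By (\ref{modQ}), $R_{\mathrm{tors}}$ is a quotient of the odd cohomology of $A$ with coefficients in $\Q/\Z'$, which is divisible. This proves (1). It also proves (2), because $\sigma$ acts on $H^j(A)$ by $(-1)^j$.

Suppose that $x \in I$ and that $x - \sigma x$ is torsion. Write $x - \sigma x = 2t$ with $t \in I$ torsion. Then $x - t$ is fixed by $\sigma$, by (2). If $x - \sigma x$ is $2$-primary then so is $t$, which gives (4).

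For arbitrary $x \in I$, choose $d \in I \cap D$ with $2d = x - \sigma x$. Then $(x-d) - \sigma(x-d) = d + \sigma d$, and this is killed by $2$. The previous paragraph applies to $x - d$ and gives (3).
\end{proof}

\begin{pg}\label{exp}
Since $D$ is divisible, $\Sym^n_\Z D$ is a $\Q$-vector space for $n \geq 2$. For $d \in D$, let $\epsilon_n(d) \in R$ be the image of $d^n/n! \in \Sym^n_\Z D$ under multiplication. Put $\epsilon_0(d) = 1$ and $\epsilon_1(d) = d$. The series
\[
E(d) = \sum_{n \geq 0} \epsilon_n(d)\,U^n \in R[[U]]
\]
satisfies $E(d+d') = E(d)E(d')$ and $\sigma E(d) = E(\sigma d)$.

If $d = n!\,y$ with $y \in R$, then $y \in D$ and
\begin{equation}\label{forced}
\epsilon_n(d) = (n!)^{n-1}y^n.
\end{equation}
Any system of divided powers satisfies $\overline{\gamma}_n(n!\,y) = (n!)^n\overline{\gamma}_n(y) = (n!)^{n-1}y^n$. So it agrees with $\epsilon_n$ on the image of $I \cap D$.

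For $z \in \CH_{>0}(A)$ we likewise put $E'(z) = \sum_n c(\gamma_n(z))\,U^n$. Then $E'(z+z') = E'(z)E'(z')$ and $\sigma E'(z) = E'(\sigma z)$.
\end{pg}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) By Lemma \ref{decomp} and (\ref{forced}), we must show that $E'(w) = E(c(w))$. Both sides take sums to products, so we may assume that $w$ has pure dimension $i \geq 1$. Fix $n \geq 2$, choose $y \in D$ of dimension $i$ with $n!\,y = c(w)$, and put
\[
t = c(\gamma_n(w)) - (n!)^{n-1}y^n.
\]
Then $n!\,t = 0$. Choose a finitely generated subfield $k_0 \subset k$ over which $A$, the components of $w$, the class $y$ and the relation $n!\,t = 0$ are all defined. By Proposition \ref{vanishing} and Lemma \ref{product}, we have $\aj_m(t) = 0$ for all $\ell$ and $m$. Lemma \ref{detect} shows that $t = 0$ in $R$.

(2) Let $\overline{\gamma}$ be an even system and let $x \in I$. Write $x = a + d$ with $a \in I^\sigma$ and $d \in I \cap D$. For $n \geq 1$, the element $\overline{\gamma}_n(a)$ is the image of a class in $I^\sigma$ whose rational image is $a^n/n!$. Two such classes differ by a torsion element fixed by $\sigma$, which is killed by $2$ by Lemma \ref{decomp}(2). Thus this description determines $\overline{\gamma}_n(a)$. By \ref{exp},
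\begin{equation}\label{formula}
\sum_n \overline{\gamma}_n(x)\,U^n = \Big(\sum_n \overline{\gamma}_n(a)\,U^n\Big)E(d),
\end{equation}
which proves uniqueness.

Now let $x = c(z)$, and put $F = E'(z)E(-d)$. The cycle $\sigma z - z$ is homologically trivial, and its image in $R$ is $\sigma d - d$. Part (1) gives
\[
\sigma F = E'(z)\,E'(\sigma z - z)\,E(-\sigma d) = E'(z)\,E(\sigma d - d)\,E(-\sigma d) = F.
\]
Rationally, $F = \exp(aU)$. By the description above, the coefficients of $F$ therefore represent the elements $\overline{\gamma}_n(a)$. So the right side of (\ref{formula}) is the image of $F \cdot E(d) = E'(z)$, as required.
\end{proof}

\begin{rem}
Over an algebraically closed field one may enlarge both ideals by the zero-cycles of degree zero. These form a divisible group, so divided powers on them are given by (\ref{forced}) and are respected by every ring homomorphism. The compatibility in Theorem \ref{main2}(2) thus extends to the larger ideals.
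\end{rem}

\section{Splitting the Picard Motive}

\begin{pg}\label{h1}
Let $k$ be separably closed. For an abelian variety $B$ we write $h^1(B) = (B,\pi)$, where $\pi$ is any idempotent \'etale correspondence lifting the first Deninger--Murre projector. Such a lift exists by \cite{Kahn}, or by Proposition \ref{ck} below.

We need two facts about rational Chow motives. The functor $B \mapsto h^1(B)_\Q$ is contravariant and fully faithful on abelian varieties up to isogeny \cite[Prop.~2.2.1]{Kings}. For a smooth projective curve $C$ with Jacobian $J$, the motive $h^1(J)_\Q$ is a direct summand of $h(C)_\Q$ with cohomology $H^1(C)$ \cite{Sch}.
\end{pg}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $M = (X,e)$. We begin with the rational retraction, following \cite{Mur}. Let $C$ be the disjoint union of smooth linear curve sections of the components of $X$ of positive dimension. By the weak Lefschetz theorem, $H^1(X,\Q_\ell)$ injects into $H^1(C,\Q_\ell)$. Let $\rho$ be the composition
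\[
M_\Q \longrightarrow h(X)_\Q \longrightarrow h(C)_\Q \longrightarrow h^1(J)_\Q.
\]
Then $\rho f$ is injective on $H^1$. By \ref{h1}, a multiple of it comes from a surjection $J \to B$. Poincar\'e reducibility provides $\lambda: h^1(J)_\Q \to h^1(B)_\Q$ with $\lambda\rho f = 1$.

View $\lambda\rho$ as a rational correspondence from $X$ to $B$. It kills $H^j(X,\Q_\ell)$ for $j \neq 1$. On $H^1$ it is the rationalization of
\[
H^1(X,\Z_\ell) \xrightarrow{\ e\ } H^1(M,\Z_\ell) \xrightarrow{H^1(f)^{-1}} H^1(B,\Z_\ell).
\]
By \ref{squarezero}, its class is integral at every $\ell$. Lemma \ref{lift} lifts it to an \'etale correspondence $r'$. Put $r = \pi r' e: M \to h^1(B)$.

The endomorphism $t = rf - 1$ of $h^1(B)$ is torsion. The cohomology of $B \times B$ is torsion-free, so $t \in \mathscr{N}$, and $t^2 = 0$ by \ref{squarezero}. Therefore $(1-t)r$ is a left inverse of $f$.
\end{proof}

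\begin{cor}
Let $X$ be connected of dimension $d$, with Albanese morphism $a: X \to \Alb(X)$. There is a class in $\CH^d_\et(X \times \Alb(X))$ whose action on $H^1(-,\Z_\ell)$ is inverse to $a^*$ for every $\ell \neq p$. In other words, $X$ has a universal zero-cycle in the \'etale sense.
\end{cor}

\begin{proof}
We have $H^1(X,\Z_\ell(1)) = T_\ell\Pic^0(X)$, so $a^*$ is an isomorphism on $H^1(-,\Z_\ell)$. Apply Theorem \ref{main1}.
\end{proof}

\section{Application to Chow--K\"unneth Decompositions}

Let $X$ be smooth and projective of pure dimension $d$ over a field $k$. An idempotent of $\CH^d_\et(X \times X)$ is an \emph{\'etale projector onto $H^j$} if, for every $\ell$, it acts on $H^*(X_{\overline{k}},\Z_\ell)$ as the projection to degree $j$. A \emph{rational projector onto $H^j$} is defined in the same way, using $\CH^d(X \times X)_\Q$ and $\Q_\ell$. The following extends to all varieties the lifting of projectors carried out for abelian varieties in \cite{Kahn}.

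\begin{prop}\label{ck}
Let $k$ be separably closed and let $S \subset \{0,\dots,2d\}$. Any family of orthogonal rational projectors $\pi_j$ onto $H^j$, for $j \in S$, lifts to a family of orthogonal \'etale projectors onto $H^j$. If $S = \{0,\dots,2d\}$ and $\sum \pi_j = 1$, then the lifts also have sum $1$.
\end{prop}

\begin{proof}
Let $\mathscr{E}$ be the ring of tuples $(z,(u_\ell))$ as in Lemma \ref{lift}, for codimension $d$ cycles on $X \times X$. That lemma and \ref{squarezero} show that $\CH^d_\et(X \times X) \to \mathscr{E}$ is surjective, with kernel of square zero. For each $\ell$ choose a splitting $R\Gamma(X,\Z_\ell) \cong \bigoplus_j H^j(X,\Z_\ell)[-j]$, and let $u_{j,\ell}$ be the corresponding idempotents in (\ref{kunneth}). The tuples $(\pi_j,(u_{j,\ell}))$ are orthogonal idempotents of $\mathscr{E}$. Finite orthogonal families of idempotents lift along a nilpotent ideal, and so do complete ones.
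\end{proof}

\begin{cor}\label{surfaces}
Every smooth projective surface over a separably closed field has a Chow--K\"unneth decomposition in $\mathscr{M}_\et(k)$.
\end{cor}

\begin{proof}
A rational decomposition exists by \cite{Mur} and \cite{Sch}.
\end{proof}

Murre's rational projector $\pi_1$ onto $H^1$ exists in every dimension and over every field \cite[Thm.~4.4]{Sch}. We end by examining when it lifts over a field which is not separably closed.

\begin{example}\label{genusone}
Let $C$ be a curve of genus one whose period is not a power of $p$. Suppose that $\pi \in \CH^1_\et(C \times C) = \Pic(C \times C)[1/p]$ is an \'etale projector onto $H^1$. It acts on $\Pic(C_{k^s})[1/p]$, commuting with the Galois group. Its image has degree zero, since it kills $H^2$. It is the identity on the classes of degree zero, since an endomorphism of the Jacobian is determined by its action on $H^1$.

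For $L$ of degree one, the class $L - \pi L$ is therefore independent of $L$. So it is Galois-invariant and of degree one. A $p$-power multiple of it comes from an invariant class in $\Pic(C_{k^s})$, which contradicts the assumption on the period.
\end{example}

\begin{prop}\label{finite}
Let $k$ be finite. Then $\pi_1$ lifts to an \'etale projector onto $H^1$ if and only if, for each $\ell \neq p$, the subgroup $\Pic^0(X_{\overline{k}})[\ell^\infty]$ has a Galois-stable complement in $\Pic(X_{\overline{k}})[\ell^\infty]$. In particular, it lifts if $NS(X_{\overline{k}})$ has no torsion prime to $p$.
\end{prop}

\begin{proof}
Put $K = R\Gamma(X_{\overline{k}},\Z_\ell)$ and $H = H^1(K)$, a free module. By Kummer theory, the inclusion in the statement is a Tate twist of
\[
H \otimes \Q_\ell/\Z_\ell \subset H^1(X_{\overline{k}},\Q_\ell/\Z_\ell).
\]
An \'etale projector onto $H^1$ cuts out a summand of $K$ isomorphic to $H[-1]$. It therefore induces a Galois-equivariant retraction of this inclusion.

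For the converse, note that $- \otimes^L \Q_\ell/\Z_\ell$ is fully faithful on perfect complexes, and that $H \otimes \Q_\ell/\Z_\ell$ is an injective module. This gives a natural isomorphism
\[
\Hom_{D(\Z_\ell)}(K,H[-1]) \cong \Hom\big(H^1(X_{\overline{k}},\Q_\ell/\Z_\ell),H \otimes \Q_\ell/\Z_\ell\big).
\]
An equivariant retraction thus gives a Frobenius-invariant left inverse of the canonical map $H[-1] \to K$. By (\ref{kunneth}), we get a Frobenius-invariant idempotent in $H^{2d}(Y_{\overline{k}},\Z_\ell(d))$, where $Y = X \times X$, which acts on cohomology as the projection to degree one.

Since $k$ is finite, this idempotent comes from a class $u_\ell \in H^{2d}(Y,\Z_\ell(d))$. The map $H^{2d}(Y,\Q_\ell(d)) \to H^{2d}(Y_{\overline{k}},\Q_\ell(d))$ is injective, because $H^{2d-1}(Y_{\overline{k}},\Q_\ell(d))$ has weight $-1$. So $u_\ell$ and $\pi_1$ have the same rational class. Let $x \in \CH^d_\et(Y)$ be the lift given by Lemma \ref{lift}.

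Every power $x^j$ with $j \geq 1$ lifts $\pi_1$ and acts on cohomology as the projection to degree one. These powers differ from $x$ by torsion, and the torsion subgroup of $\CH^d_\et(Y)$ is finite, as we saw in the proof of Lemma \ref{lift}. So they form a finite semigroup, and one of them is idempotent.
\end{proof}

\end{document}
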